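\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\Fred}{\operatorname{Fred}}

\begin{document}

\title[Push-forward map in twisted K-theory]
{A first-order construction of the push-forward map in twisted K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carey and Wang on the push-forward map in
twisted K-theory. The push-forward of a family of Fredholm operators on a submanifold
is defined to be any extension of the family whose derivative in each normal direction
$v$ is Clifford multiplication by $v$. This condition is convex and transitive, which
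makes the push-forward well defined and functorial. The Thom isomorphism is not used
in the construction, and follows from it in two lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atiyah and Hirzebruch \cite{AH} attached a homomorphism $f_!^{c_1}:K^*(X)\to K^*(Y)$ to
a smooth map $f:X\to Y$ of oriented manifolds and an integral lift $c_1$ of
$w_2(X)-f^*w_2(Y)$. The obstruction to such a lift is the Bockstein
$W_3(f)\in H^3(X,\ZZ)$ of this class. Carey and Wang \cite{CW} showed that the
push-forward survives when $W_3(f)\ne0$, provided that K-theory is twisted.

A principal $PU(\cH)$-bundle with Dixmier--Douady class $\sigma\in H^3(Y,\ZZ)$
determines a bundle of operator algebras $\tau$ and compactly supported groups
$K^*_\tau(Y)=K^*_\sigma(Y)$. Its automorphisms induce an action of $Pic(Y)$ on these
groups. We write $\tau+V$ for the graded tensor product of $\tau$ with the Clifford
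bundle of $V$, and put $T_f=f^*TY\oplus TX$. Our purpose is to give a simple proof of
the main theorem of \cite{CW}, together with the functoriality established there.

\begin{theorem}\label{main}
For every smooth map $f:X\to Y$ and every $\sigma\in H^3(Y,\ZZ)$ there is a natural
homomorphism $f_!:K^*_{f^*\tau+T_f}(X)\to K^*_\tau(Y)$. It commutes with the action of
$Pic(Y)$, and $(gf)_!=g_!f_!$. When $T_f$ is oriented it takes the form
\[
f_!:K^*_{f^*\sigma+W_3(f)}(X)\longrightarrow K^{*+d}_\sigma(Y),\qquad
d=\dim X-\dim Y \pmod 2,
\]
and has the following properties.
\begin{enumerate}
\item A K-orientation of $f$ with class $c_1$ turns $f_!$ into a map
$f_!^{c_1}:K^*_{f^*\sigma}(X)\to K^{*+d}_\sigma(Y)$. For the trivial twist this is the
map of Atiyah and Hirzebruch.
\item If $X$ is closed and of even dimension and $Y$ is a point, then
$f_!:K^0_{W_3(X)}(X)\to\ZZ$ sends the class of a Clifford module to the index of its
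Dirac operator.
\item A closed oriented submanifold $\iota:Q\to X$ of a spin manifold, with
$\iota^*\sigma+W_3(Q)=0$ for a class $\sigma$ on $X$, has a charge map
$\iota_!:K(Q)\to K^*_\sigma(X)$.
\item If $f$ is a fibration with closed fibre and oriented vertical tangent bundle
$\pi:T(X/Y)\to X$, then the twisted topological index is the composite
\[
K^*_{\pi^*f^*\sigma}(T(X/Y))\xrightarrow{\ \cong\ }K^{*+d}_{f^*\sigma+W_3(f)}(X)
\xrightarrow{\ f_!\ }K^*_\sigma(Y).
\]
\end{enumerate}
\end{theorem}

The domain of $f_!$ is defined in \cite{CW} by the same Clifford bundle. The
orientation of $T_f$ is implicit there, since the Thom isomorphism for oriented bundles
is applied to a normal bundle. Without an orientation the twist also involves
$w_1(T_f)$, and the first sentence of the theorem covers that case.

The usual construction begins with the twisted Thom isomorphism. This is due to Donovan
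and Karoubi \cite{DK} for torsion twists, and is proved in \cite{CW} with bundle gerbe
modules. The shortest treatments we know are those of Karoubi \cite[\S4]{Kar} and of
Freed, Hopkins and Teleman \cite[\S3.6]{FHT}. To pass from it to a push-forward one
chooses a tubular neighbourhood and identifies the twist on it with a pull-back. One
must then show that these choices do not matter, and compare nested neighbourhoods and
iterated Thom isomorphisms to obtain functoriality. Deformation groupoids
\cite{CRW,CK} replace the neighbourhoods, but still take the Thom isomorphism as an
input. Other routes pass through Poincar\'e duality in $KK$-theory \cite{EEK,Tu} or
through parametrized spectra \cite{ABG,Lah}.

We replace these steps by one definition. If $F$ is a Fredholm family on a submanifold
$X\subset Y$, its push-forward is any family $G$ near $X$ with
\[
G|_X=F,\qquad \nabla_vG=v\quad\text{for all }v\perp TX.
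\]
Two solutions are joined by a straight line. For $X\subset Y\subset Z$, a solution of
the problem in two stages is already a solution of the problem in one, because the
condition is linear in $v$. The passage from embeddings to all maps is then formal, and
it gives homotopy invariance. As the zero section of a vector bundle is a homotopy
equivalence, the other theorem of \cite{CW} becomes a corollary.

\begin{theorem}\label{thom}
For every real vector bundle $\pi:V\to M$ over a manifold there is a natural
isomorphism $K^*_{\tau+V}(M)\cong K^*_{\pi^*\tau}(V)$. If $V$ is oriented of rank $k$,
it reads
\[
K^*_{\sigma+W_3(V)}(M)\cong K^{*+k}_{\pi^*\sigma}(V).
\]
\end{theorem}

The construction of $f_!$, its functoriality and Theorem \ref{thom} rest on Kuiper's
theorem, Whitney's embedding theorem and Bott periodicity for the product
$X\times\RR^n$. The usual construction needs these too. We use no exact sequence, no cup
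or Kasparov product and no uniqueness theorem for tubular neighbourhoods. For (2) we
identify $f_!$ with the topological index and then quote the Atiyah--Singer theorem, as
is done in \cite{CW}.

Several ideas are borrowed. The model solution $F+v$ comes from \cite{ABS,ASk} and is
Karoubi's formula for the Thom map. A similar condition on the normal derivative, along
the kernel of an endomorphism of a finite-dimensional bundle, is used by Bismut and
Zhang \cite{BZ} to describe direct images in their work on eta invariants. The
factorization through $Y\times\RR^n$ is the classical one of Atiyah and Hirzebruch. That
isotopy invariance can follow formally from inverting certain embeddings is familiar
from localization arguments such as those of \cite{LST}. Our contribution is to take the
first-order condition as the definition, and to deduce the rest from it.

\section{Review of twisted K-theory}

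This section contains only standard material; see \cite{ASe,ASk} and \cite[\S3]{Kar}.
Manifolds are smooth, second countable and without boundary. They need not be compact,
and maps need not be proper.

Let $\cH$ be a separable infinite-dimensional Hilbert space. Let
$\hat\cH=\cH\oplus\cH$ be graded by its summands, and let $\epsilon$ be the operator
that exchanges them. Every $\sigma\in H^3(X,\ZZ)$ is the class of a principal bundle
$P$ for $PU(\cH)$ with the norm topology \cite[Proposition 2.1]{ASe}, and bundles and
their isomorphisms may be taken smooth (cf.\ \cite{MW}). Put
\[
\tau_P=P\times_{PU(\cH)}\mathcal B(\cH\otimes\hat\cH).
\]
For a Euclidean bundle $V$, let $Cl(V)$ be the complex Clifford bundle, with $v^*=v$
and $v^2=|v|^2$. Write $\tau+V=\tau\hot Cl(V)$, so that $(\tau+V)+W=\tau+(V\oplus W)$.
A \emph{twist} is a bundle of graded $C^*$-algebras of the form $\tau=\tau_P+V$. An odd
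element $F\in\tau_x$ anticommutes in $\tau+W$ with every $w\in W_x$, so
\begin{equation}\label{square}
(F+w)^2=F^2+|w|^2 .
\end{equation}

Let $\Fred(\tau)$ consist of the odd self-adjoint elements of $\tau$ that are invertible
modulo compact operators. When $V$ has odd rank, each fibre has three components, and as
usual only the one containing $\epsilon$ is kept. We have
$\Fred(\tau)\subset\Fred(\tau+W)$, since by \eqref{square} both $F$ and $\epsilon$ are
joined by Fredholm segments to any unit vector of $W$.

\begin{definition}
The support of a section of $\Fred(\tau)$ is the set where it is not invertible. A cycle
is a section with compact support, and a homotopy is a cycle on $X\times[0,1]$. The
group of homotopy classes of cycles, under direct sum, is $K_\tau(X)$. We put
$K^n_\tau(X)=K_{\tau+\RR^n}(X)$ and $K^n_\sigma(X)=K^n_{\tau_P}(X)$.
\end{definition}

Being Fredholm and being invertible are open conditions, so we take all cycles and
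homotopies to be smooth. Pull-backs of twists are often left out of the notation. We
need four facts.

\medskip\noindent
\textbf{(A) Locality.} The invertible elements in a fibre of $\Fred(\tau)$ form an open
subset of a Banach space, which is contractible by Kuiper's theorem \cite{Kui}. Hence a
cycle on an open subset of $X$ agrees near its support with a cycle on $X$ having the
same support, and the latter is unique up to homotopy. The same holds over
$X\times[0,1]$. Thus cycles and homotopies need only be given near their supports.

\medskip\noindent
\textbf{(B) Cancellation.} Suppose that $Cl(W)=\operatorname{End}(S)$ for a graded
spinor bundle $S$. By Kuiper's theorem there is a graded trivialization
$\hat\cH\hot S\cong\hat\cH$, unique up to homotopy. It gives $\tau+W\cong\tau$. In
particular
\[
\tau+V+V\cong\tau,
\]
where $S=\Lambda(V\otimes\CC)$ and $(u,v)$ acts as exterior multiplication by $u+iv$
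plus its adjoint. Taking $V=\RR$ shows that $K^n_\tau$ depends only on $n$ modulo $2$.

\medskip\noindent
\textbf{(C) The class of a Clifford twist.} If $V$ is oriented of rank $k$, then
\[
K^n_{\tau_P+V}(X)\cong K^{n+k}_{\sigma+W_3(V)}(X).
\]
Indeed, for even $k$, $Cl(V)$ is a bundle of matrix algebras of class $W_3(V)$
\cite{DK}, graded by its chirality element $\gamma$. Conjugation by
$\frac{1+\gamma}2\otimes1+\frac{1-\gamma}2\otimes\epsilon$ moves the whole grading onto
$\hat\cH$. For odd $k$ use $V\oplus\RR$.

\medskip\noindent
\textbf{(D) Bott periodicity.} Sending $F$ to the family $(x,v)\mapsto F(x)+v$ defines
an isomorphism
\[
K_\tau(X)\longrightarrow K_{\tau+\RR^n}(X\times\RR^n).
\]
This is the suspension isomorphism of twisted K-theory \cite{ASk}, \cite[\S4]{ASe}.
Equivalently, it is ordinary Bott periodicity \cite[\S5]{Kas} for the graded
$C^*$-algebra of compact-operator-valued sections of $\tau$ vanishing at infinity.

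\section{Push-forward map in twisted K-theory}

Fix a manifold $B$ and a twist $\tau$ on it. In Sections \ref{sec:emb} and
\ref{sec:maps} every manifold comes with a smooth map to $B$, along which $\tau$ is
pulled back, and all maps and homotopies are over $B$. Put
\[
h(X)=K_{\tau+TX}(X).
\]
We regard the metric on $TX$ as part of a cycle, and let it vary during a homotopy. This
does not change the group: metrics form a convex set, and any two are related by a
canonical isometry, a positive square root, which depends smoothly on them.

By a \emph{connection} on a twist we mean one that respects product, adjoint and
grading. Connections on $P$ and on the Euclidean bundles induce one, and connections
form an affine space.

\begin{definition}
Let $X\subset Y$ be a submanifold and $F$ a cycle for $h(X)$. Extend the metric of $F$
to a neighbourhood of $X$ in $Y$. A normal extension of $F$ is a smooth odd self-adjoint
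section $G$ of $\tau+TY$, defined near $X$, such that for some connection $\nabla$
\begin{equation}\label{jet}
G|_X=F,\qquad \nabla_vG=v\quad\text{for all $v\in TY|_X$ orthogonal to $TX$}.
\end{equation}
\end{definition}

\begin{theorem}\label{functor}
There is a unique way to make $h$ a covariant functor on smooth maps over $B$ such that
$i_*[F]=[G]$ whenever $i$ is an embedding and $G$ is a normal extension of $F$. Maps
that are homotopic over $B$ induce the same homomorphism. The homomorphisms $f_*$
commute with isomorphisms of the twist $\tau$.
\end{theorem}

We treat embeddings first and general maps second. The third subsection derives $f_!$.

\subsection{Push-forward map for embeddings}\label{sec:emb}

\begin{lemma}\label{ext}
Let $X\subset Y$ be a submanifold and $F$ a cycle for $h(X)$.
\begin{enumerate}
\item[(a)] A normal extension $G$ exists for every extension of the metric and every
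connection.
\item[(b)] On a neighbourhood of $X$, any normal extension is a cycle with the same
support as $F$.
\item[(c)] Its class $[G]\in h(Y)$ depends only on $[F]\in h(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The values and the normal derivatives of a section along a submanifold can be
prescribed freely. Explicitly, take a chart $(x,y)$ with $X=\{y=0\}$ and any odd
self-adjoint extension $G'$ of $F$. Let $v_j$ be the normal component of
$\partial/\partial y_j$ along $X$, and let $\delta_j$ be an odd self-adjoint extension
of $v_j-\nabla_{v_j}G'$. Then $G'+\sum y_j\delta_j$ satisfies \eqref{jet}. Local
solutions can be patched by a partition of unity $\{\chi_a\}$, because they agree on $X$
and $\sum d\chi_a=0$.

(b) Since $G|_X=F$, the section $G$ lies in $\Fred(\tau+TY)$ near $X$. A point close to
$X$ has the form $\exp_xv$, with $x\in X$ and $v$ a short normal vector. By Taylor's
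formula, parallel transport along this geodesic carries $G(\exp_xv)$ to
\[
F(x)+v+O(|v|^2),
\]
locally uniformly in $x$. For $v\neq0$, equation \eqref{square} shows that $F(x)+v$ has
an inverse of norm at most $1/|v|$. So $G(\exp_xv)$ is invertible for small $v\ne0$. By
(A), $G$ defines a class in $h(Y)$.

(c) The proofs of (a) and (b) apply unchanged when all the data depend smoothly on
$s\in[0,1]$. In particular a smooth family of normal extensions of a homotopy is a
homotopy.

Let $G_0,G_1$ be normal extensions of $F$ for the same metric, with connections
$\nabla^0,\nabla^1$. Interpolate linearly to get $G_s$ and $\nabla^s$. Then
\[
\nabla^sG_s=(1-s)\nabla^0G_0+s\nabla^1G_1-s(1-s)(\nabla^1-\nabla^0)(G_1-G_0).
\]
The last term vanishes on $X$, as $\nabla^1-\nabla^0$ is a tensor and $G_1=G_0$ there.
So each $G_s$ satisfies \eqref{jet}, and $[G_0]=[G_1]$. Now apply (a) with a parameter,
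first to the segment between two extensions of the metric and then to a homotopy of $F$.
This shows that neither change affects the class.
\end{proof}

Direct sums of normal extensions, for a common induced connection, are normal
extensions. So an embedding $i:X\to Y$ defines a homomorphism
\[
i_*:h(X)\to h(Y),\qquad i_*[F]=[G].
\]
Condition \eqref{jet} is local, so this rule also applies when $F$ is given only near
its support. The identity map induces the identity.

\begin{lemma}\label{trans}
For embeddings $i:X\to Y$ and $j:Y\to Z$ we have $(ji)_*=j_*i_*$.
\end{lemma}

\begin{proof}
Work near $X$, and extend the metric of $F$ to $Z$. Choose a connection on $\tau$ and a
metric connection on $TZ$ whose restriction to $Y$ preserves $TY$. The induced
connection on $\tau+TZ$ then restricts to one on $\tau+TY$. For these connections, let
$G$ be a normal extension of $F$ to $Y$, and $H$ a normal extension of $G$ to $Z$. A
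vector normal to $X$ in $Z$ is a sum $v+w$, with $v\in TY$ normal to $X$ and
$w\perp TY$. We have
\[
\nabla_{v+w}H=\nabla_vG+\nabla_wH=v+w .
\]
Hence $H$ is a normal extension of $F$.
\end{proof}

\subsection{Push-forward map for general maps}\label{sec:maps}

For a smooth function $e:X\to\RR^n$, let $s_e:X\to X\times\RR^n$ be its graph. The
family $F+v$ is a normal extension of $F$ along $s_0$. So, by (D),
\[
b:=(s_0)_*:h(X)\longrightarrow h(X\times\RR^n)
\]
is an isomorphism. The rest of the construction uses only this and Lemma \ref{trans}.

\begin{lemma}\label{shear}
We have $(s_e)_*=b$ for every $e$.
\end{lemma}

\begin{proof}
The shear $\phi(x,v,t)=(x,v+te(x),t)$ of $X\times\RR^n\times\RR$ fixes the zero section
pointwise. Thus $\phi_*b=b$, and so $\phi_*=1$. The embedding $k(x,v)=(x,v,1)$ is a zero
section followed by a diffeomorphism, so $k_*$ is invertible. Now use
$ks_e=\phi ks_0$.
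\end{proof}

\begin{proof}[Proof of Theorem \ref{functor}]
Given $f:X\to Y$, Whitney's theorem provides $e:X\to\RR^n$ such that
$(f,e):X\to Y\times\RR^n$ is an embedding. Define
\begin{equation}\label{def}
f_*=b^{-1}(f,e)_* .
\end{equation}
Let $e':X\to\RR^m$ be a second choice. Since $(f,e,e')=((f,e)\times1)\,s_{e'}$, Lemma
\ref{shear} gives
\[
(f,e,e')_*=(f,e,0)_*=b\,(f,e)_* .
\]
So $e$ and $(e,e')$ give the same map \eqref{def}. Exchanging the two Euclidean factors
shows that $e'$ gives it too. If $f$ is an embedding we may take $n=0$, which recovers
the earlier definition.

Next let $g:Y\to Z$, and choose an embedding $j=(g,e''):Y\to Z\times\RR^m$. We may
compute $(gf)_*$ with the embedding $(j\times1)(f,e)$ of $X$ in
$Z\times\RR^m\times\RR^n$. From $(j\times1)s_0=s_0j$ we get $(j\times1)_*b=b\,j_*$.
Therefore
\[
(gf)_*=b^{-1}b^{-1}(j\times1)_*(f,e)_*=b^{-1}j_*\,b^{-1}(f,e)_*=g_*f_* .
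\]

Any functor as in the theorem sends the projection $p:Y\times\RR^n\to Y$ to $b^{-1}$,
since $ps_0=1$. This forces \eqref{def} and proves uniqueness. If $H:X\times\RR\to Y$ is
a homotopy over $B$, then $H_*(s_t)_*$ is independent of the constant $t$ by Lemma
\ref{shear}. Finally, an isomorphism $\tau\cong\tau'$ carries connections to connections
and normal extensions to normal extensions, so it commutes with \eqref{def}.
\end{proof}

\subsection{The map $f_!$ and its functoriality}

Let $f:X\to Y$ be any smooth map and $\tau$ a twist on $Y$. Apply Theorem \ref{functor}
with $B=Y$ and the twist $\tau+TY$, and then cancel by (B). This defines
\begin{equation}\label{shriek}
f_!:K_{f^*\tau+T_f}(X)\xrightarrow{\ f_*\ }K_{\tau+TY+TY}(Y)\cong K_\tau(Y).
\end{equation}
The other degree is obtained by replacing $\tau$ with $\tau+\RR$.

If $T_f$ is oriented, then $w_2(T_f)=w_2(X)-f^*w_2(Y)+w_1(X)^2$. The last term has an
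integral lift, so $W_3(T_f)=W_3(f)$. Hence (C) puts $f_!$ in the form stated in Theorem
\ref{main}, with the shift $d$.

A line bundle $L$ on $Y$ acts through an automorphism of $P$
\cite[Proposition 2.2]{ASe}, and $f^*L$ acts through its pull-back. This automorphism
commutes with $f_*$ by Theorem \ref{functor}. It also commutes with cancellation, which
does not involve $P$. So $f_!(f^*L\cdot a)=L\cdot f_!(a)$.

For functoriality, let $g:Y\to Z$, let $\tau$ be a twist on $Z$, and put
$\alpha=g^*(\tau+TZ)$. The domain of $g_!$ is $K_{\alpha+TY}(Y)$. For the twist
$\alpha+TY$, the map $f_!$ is
\[
f_*:K_{f^*(\alpha+TY+TY)+TX}(X)\longrightarrow K_{\alpha+TY+TY+TY}(Y)
\]
followed by cancellation of the last two copies of $TY$. Its domain is identified with
that of $(gf)_!$ by cancelling the first two. On $Y$ these two cancellations induce the
same map, because they differ by a cyclic permutation of the three copies, which lies in
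the connected group $SO(3)$. By naturality in the twist, $f_!$ is thus the map $f_*$ for
$\alpha$. So $(gf)_!=g_!f_!$ is the identity $(gf)_*=g_*f_*$ over $B=Z$.

This proves Theorem \ref{main} apart from (1)--(4), which are treated in Section
\ref{sec:app}.

\section{Thom isomorphism in twisted K-theory}

\begin{theorem}\label{zero}
Let $M$ be a manifold over $B$, and $\pi:V\to M$ a real vector bundle with zero section
$z$. Then $z_*:h(M)\to h(V)$ is an isomorphism with inverse $\pi_*$.
\end{theorem}

\begin{proof}
We have $\pi z=1$, and $(v,t)\mapsto tv$ is a homotopy over $B$ from $z\pi$ to the
identity. Apply Theorem \ref{functor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thom}]
Take $B=M$ with the twist $\tau+V+TM$. Since $TV\cong\pi^*(V\oplus TM)$, canonically up
to homotopy, cancellation gives $h(M)\cong K_{\tau+V}(M)$ and
$h(V)\cong K_{\pi^*\tau}(V)$. Now use Theorem \ref{zero}, and (C) for the oriented case.
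\end{proof}

Since $\pi^*F+v$ is a normal extension of $F$, the map $z_*$ is given on cycles by the
formula of \cite[\S4]{Kar}. The classical device of complementing $V$ to a trivial
bundle is absorbed here in the definition of $\pi_*$.

\section{Some applications}\label{sec:app}

\subsection{K-oriented maps}\label{sec:kor}

Let $T_f$ be oriented and $W_3(f)=0$. Choose an embedding $j=(f,e):X\to Y\times\RR^n$
whose normal bundle $\pi:N\to X$ has even rank. Then $w_2(N)=w_2(X)-f^*w_2(Y)$. A
K-orientation with class $c_1$ is a $Spin^c$ structure on the stable normal bundle with
determinant class $c_1$. Let $S$ be the resulting spinor bundle of $N$. Since
$T_f\oplus N\cong f^*TY\oplus f^*TY\oplus\RR^n$, two applications of (B) give
\begin{equation}\label{kor}
f^*\tau+T_f\ \cong\ f^*\tau+T_f+N\ \cong\ f^*\tau+\RR^n .
\end{equation}
This is the identification given by the complementary $Spin^c$ structure on $T_f$, so it
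depends only on the K-orientation. It turns $f_!$ into
$f_!^{c_1}:K^{*+n}_{f^*\sigma}(X)\to K^*_\sigma(Y)$, and $n\equiv d \pmod 2$.

The classical map is defined with a tubular neighbourhood, so for the comparison we
identify $N$ with one. Identify $\tau$ and $TY$ on it with the pull-backs of their
restrictions to $X$. For a pulled-back connection, $\pi^*F+v$ satisfies \eqref{jet}, so
it represents $j_*[F]$. Cancelling $N$ turns it into
\[
\pi^*F\hot1+1\hot v,\qquad\text{with $v$ acting on }\pi^*S .
\]
By definition this is the product of $[F]$ with the Thom class $(\pi^*S,v)$ of
\cite{ABS}. Isomorphisms of twists commute with products by untwisted classes. Hence,
under \eqref{kor}, formula \eqref{def} says that $f_!^{c_1}$ is multiplication by the
Thom class, followed by extension from $N$ to $Y\times\RR^n$ and by the inverse of
suspension. For the trivial twist this is the definition of the ordinary push-forward.
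This proves (1).

\subsection{Topological index of a fibration}\label{sec:fib}

Let $f$ be as in (4) and put $V=T(X/Y)$. Work over $B=Y$ with the twist $\tau+TY$, so
that $h(X)=K_{f^*\tau+T_f}(X)$. The tangent bundle of the total space of $V$ is
$\pi^*(f^*TY\oplus V\oplus V)$. Cancelling $TY+TY$ and $V+V$ gives
$h(V)\cong K_{\pi^*f^*\tau}(V)$. The first arrow in (4) is the inverse Thom isomorphism
$\pi_*$ of Theorem \ref{zero}, and the composite in (4) is $f_*\pi_*=(f\pi)_*$.

Choose an embedding $X\subset Y\times\RR^m$ over $Y$, with normal bundle $\nu$. Its
vertical derivative embeds $V$ in $Y\times\CC^m$ with normal bundle
$\pi^*\nu\otimes\CC$, as in \cite[I, \S3]{ASi}. Take $S=\Lambda(\pi^*\nu\otimes\CC)$.
Since
\[
\Lambda(V\otimes\CC)\hot\Lambda(\nu\otimes\CC)=\Lambda\CC^m ,
\]
the identification \eqref{kor} for $f\pi$, followed by cancellation of $\CC^m$, is the
cancellation just used. By Section \ref{sec:kor}, $(f\pi)_*$ is therefore multiplication
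by the Thom class of $\pi^*\nu\otimes\CC$, followed by extension to $Y\times\CC^m$ and
by the inverse Bott map. This is the definition of the topological index
\cite{ASi,MMS}, and (4) follows.

\subsection{Index of Dirac operators on Clifford modules}

Let $X$ be closed, oriented and of even dimension. Let $E=E^+\oplus E^-$ be a Clifford
module, with $c(v)^2=-|v|^2$ and Dirac operator $D_E$. The rule
$\xi\cdot v=i\,c(v)\xi$ makes $E$ a graded right $Cl(TX)$-module. As such it is a
summand of $\cH\otimes\hat\cH\hot Cl(TX)$ with complement isomorphic to the whole. Its
class $[E]\in h(X)=K^0_{W_3(X)}(X)$ is that of the cycle $F=0\oplus\epsilon$.

We compute $z_*[E]\in K(TX)$ for the zero section $z:X\to TX$. The normal extension
$\pi^*F+v$ is invertible on the second summand. What remains is the operator $1\hot v$
on $E\hot Cl(TX)$, a right module over $Cl(TX\oplus TX)$. Cancellation tensors this
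module with $\Lambda=\Lambda(TX\otimes\CC)$, and gives $E\otimes_{Cl(TX)}\Lambda$. Over
the first copy of $Cl(TX)$ the module $\Lambda$ is free on the element $1$, so
$\xi\mapsto\xi\otimes1$ identifies the result with $E$. As $(0,v)1=iv=i\,(v,0)1$, the
operator sends $\xi\in E^+$ to $i\,\xi\cdot v=-c(v)\xi$. Thus $z_*[E]$ is the symbol
class of $D_E^+$.

By Section \ref{sec:fib} with $Y$ a point, $f_![E]$ is the topological index of this
symbol. The Atiyah--Singer theorem \cite[I]{ASi} says that the topological index of the
symbol of an elliptic operator on a closed manifold is its analytic index. Hence
\[
f_![E]=\operatorname{ind}D_E^+=\int_X\hat A(X)\,Ch(E/S),
\]
where the second equality, with the relative Chern character $Ch(E/S)$, is
\cite[Theorem 4.3]{BGV}. This proves (2).

\subsection{D-brane charges}

In the situation of (3) we have $w_2(X)=0$, so $W_3(\iota)=W_3(Q)$. The Freed--Witten
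condition $\iota^*\sigma+W_3(Q)=0$ of \cite{FW} therefore says that the projective
bundle defining the domain of $\iota_!$ is trivial. A trivialization, which is unique up
to the action of $Pic(Q)$, gives
\[
K(Q)\cong K^0_{\iota^*\sigma+W_3(Q)}(Q)\xrightarrow{\ \iota_!\ }
K^{\dim X-\dim Q}_\sigma(X).
\]
The charge of the brane $(Q,\xi)$ is $\iota_!(\xi)$. It is represented by any normal
extension of a cycle for $\xi$. This completes the proof of Theorem \ref{main}.

\end{document}
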